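\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsbsy,amsthm}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\vt}{\vartheta}
\newcommand{\vk}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\tr}{{\rm t}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{cor}[thm]{\hspace{\parindent}Corollary}
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The degree of a superoptimal approximant]{\bf The degree of a superoptimal approximant and the argument principle}
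\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a rational $2\times2$ matrix function of degree $k\ge2$ that has a pole in the unit disk and none on the unit circle. Peller and Vasyunin proved that its superoptimal analytic approximant has degree at most $2k-3$, and that this bound is attained. We give a short proof. The adjoint of the error function is a linear combination of its inverse and a term of rank one, and by the argument principle these have at most $k-2$ and $k-1$ poles in the disk. The same computation yields the generic bound $k-2$ and the sharp description of its exceptions.
\end{abstract}

\maketitle

\section{\bf Introduction}

A continuous function $\varphi$ on the unit circle $\T$ has exactly one best uniform approximant in the algebra $H^\infty$ of bounded analytic functions in the unit disk $\dd$. If $\varphi$ is rational and $\varphi\notin H^\infty$, this approximant is a rational function of degree at most $\deg\varphi-1$ (see \cite{Pe}, Ch.~7, \S\,1). We are concerned with the counterpart of this fact for $2\times2$ matrix functions.

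A matrix function usually has many best approximants. Following Young \cite{Y}, one singles out one of them by minimizing all the singular values $s_0\ge s_1\ge\cdots$ of the error in turn.

\medskip

{\bf Definition.} Let $\Phi$ be a bounded matrix function on $\T$. A matrix function $F$ with entries in $H^\infty$ is a {\it superoptimal approximant} of $\Phi$ if it minimizes, in the lexicographic order, the sequence
$$
\operatorname*{ess\,sup}_{\zeta\in\T}s_j\big(\Phi(\zeta)-F(\zeta)\big),\qquad j=0,1,\dots.
$$
The terms $t_j(\Phi)$ of the minimal sequence are the {\it superoptimal singular values} of $\Phi$. If one can take $F=0$, then $\Phi$ is called {\it very badly approximable}.

\medskip

Peller and Young \cite{PY} showed that a continuous $\Phi$ has a unique superoptimal approximant $\A\Phi$, which is rational whenever $\Phi$ is. The McMillan degree $\deg\A\Phi$ is the number of states needed to realize $\A\Phi$ as a linear system, so one wants to bound it in terms of $\deg\Phi$. Limebeer, Halikias, and Glover \cite{LHG} obtained bounds by state space methods under an extra hypothesis on $\Phi$; see \cite{KJH} for later work on that approach. The $2\times2$ problem was settled by Peller and Vasyunin \cite{PV}. Their main theorem says that if $\Phi$ is not analytic in $\dd$, then
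\begin{equation}
\label{main}
\deg\A\Phi\le
\begin{cases}
\deg\Phi-1,&t_1(\Phi)=0,\\
2\deg\Phi-3,&t_1(\Phi)\ne0,
\end{cases}
\end{equation}
and that the second bound is attained in every degree $k\ge2$.

The theorem is really about the very badly approximable function $\Psi=\Phi-\A\Phi$. Let $\pp_+$ and $\pp_-$ retain the terms of a Fourier series with nonnegative and negative indices, respectively. Then $\pp_-\Psi=\pp_-\Phi$ and $\A\Phi=\pp_+\Phi-\pp_+\Psi$, whence
\begin{equation}
\label{red}
\deg\A\Phi-\deg\Phi\le\deg\pp_+\Psi-\deg\pp_-\Psi.
\end{equation}
Up to a constant factor, $\Psi$ belongs to a family $\Psi_{[t]}$ of functions with singular values $1$ and $t$ (see \S\,2.2). It is also proved in \cite{PV} that
\begin{equation}
\label{gen}
\deg\pp_+\Psi_{[t]}\le\deg\pp_-\Psi_{[t]}-2
\end{equation}
for all but finitely many $t\in(0,1]$, with a sharp bound on the exceptions. By \eqref{red}, this means that $\deg\A\Phi\le\deg\Phi-2$ generically.

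In \cite{PV} inequality \eqref{main} is derived from \eqref{gen}. One starts with the unitary-valued function $U=\Psi_{[1]}$ and compares the singular values of the Hankel operators $H_U$ and $H_{U^*}$. One then matches cancellations of poles outside $\T$ with cancellations inside $\T$. Finally, one bounds the degree of the second diagonal factor of $\Psi$ by means of Theorem 8.1 of Ch.~14 of \cite{Pe}.

The proof of \eqref{main} in \S\,3 needs none of these steps. For $\Psi=\Psi_{[t]}$ we write
$$
\Psi^*=t^2\Psi^{-1}+(\text{a term of rank one})
$$
and count the poles of the two summands in $\dd$ by the argument principle. We then recover \eqref{gen} and the results on its exceptions from an exact formula for $\deg\pp_+\Psi_{[t]}$. In \S\,4 this formula reduces the sharpness of the estimates to counting the poles of one explicit scalar function.

Several ingredients are not new. The family $\Psi_{[t]}$ and the inequality $\deg\pp_-u_0\le\deg\pp_-\Psi$ come from \cite{PV}. An equivalent of our identity \eqref{id1} occurs there in the proof of Lemma 3.2, where it is used locally at $t=1$. The end of the proof of Theorem \ref{loc} is close to Lemma 4.1 of \cite{PV}, and the examples of \S\,4 are, up to normalization, a special case of those in \cite{PV}. Counting poles and zeros is also a familiar source of degree bounds in $H^\infty$ control; see \cite{LA}. What we add is the use of identity \eqref{id2} and of formula \eqref{exact}. No result of \cite{PV} is assumed.

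The standard facts that we need are recalled in \S\,2.

\section{\bf Preliminaries}

All rational functions below have no poles on $\T$ and are identified with their restrictions to $\T$. Thus $\bar G$ is the rational function $\overline{G(1/\bar z)}$, and $G^*=\bar G^\tr$. We call $G$ {\it analytic} if its entries are in $H^\infty$.

\medskip

{\bf 2.1. Hankel operators and the degree.} The Hankel and Toeplitz operators with matrix symbol $G$ are defined on $H^2(\C^n)$ by $H_Gf=\pp_-(Gf)$ and $T_Gf=\pp_+(Gf)$. For rational $G$ put
$$
\delta(G)=\rank H_G.
$$
By Kronecker's theorem (\cite{Pe}, Ch.~2, \S\,5), $\delta(G)$ is the number of poles of $G$ in $\dd$, counted with their McMillan multiplicities. Hence
$$
\deg\pp_-G=\delta(G),\qquad\deg\pp_+G=\delta(G^*),\qquad\deg G=\delta(G)+\delta(G^*).
$$
If $X$ and $Y$ are analytic matrix functions of suitable sizes, then $H_{XGY}f=\pp_-\big(XH_G(Yf)\big)$. So we have
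\begin{equation}
\label{rules}
\delta(XGY)\le\delta(G)\qquad\text{and}\qquad\delta(G_1+G_2)\le\delta(G_1)+\delta(G_2).
\end{equation}

The following lemma is the classical argument principle for matrix functions. Here $\wind$ is the winding number about the origin along $\T$.

\begin{lem}
\label{arg}
If $G$ is a square rational matrix function and $\det G$ has no zeros on $\T$, then
$$
\delta(G^{-1})=\delta(G)+\wind\det G.
$$
\end{lem}

\Pf On $\Ker H_G=\{f\in H^2(\C^n):Gf\in H^2(\C^n)\}$ the operator $T_G$ is multiplication by $G$. It therefore maps $\Ker H_G$ bijectively onto $\Ker H_{G^{-1}}$. These subspaces have codimensions $\delta(G)$ and $\delta(G^{-1})$, so $\ind T_G=\delta(G)-\delta(G^{-1})$. On the other hand, $\ind T_G=-\wind\det G$ by the index formula for Toeplitz operators with continuous symbols \cite{GK}. \bl

{\bf 2.2. Thematic factorizations.} Let $u_0$ and $u_1$ be scalar rational functions with
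$$
|u_0|=|u_1|=1\ \text{ on }\T,\qquad\wind u_0\le-1,\qquad\wind u_1\le-1.
$$
Let $\bv=(v_1,v_2)^\tr$ and $\bw=(w_1,w_2)^\tr$ be analytic rational columns that have length $1$ on $\T$ and do not vanish in $\dd$. Put $\vt=(-v_2,v_1)^\tr$, $\xi=(-w_2,w_1)^\tr$, and, for $t\ge0$,
\begin{equation}
\label{fam}
\Psi_{[t]}=\begin{pmatrix}\bar\bw&\xi\end{pmatrix}
\begin{pmatrix}u_0&0\\0&tu_1\end{pmatrix}
\begin{pmatrix}\bv^*\\\vt^\tr\end{pmatrix}
=u_0\bar\bw\bv^*+tu_1\xi\vt^\tr.
\end{equation}
On $\T$ the first and third factors are unitary and have determinant $1$.

Like \cite{PV}, we start from the theorem of Peller and Young (\cite{PY}; see also \cite{Pe}, Ch.~14, \S\,5 and \S\,12):

\smallskip

{\it A nonzero rational $2\times2$ matrix function $\Psi$ is very badly approximable if and only if $\Psi=c\Psi_{[t]}$ for some family \eqref{fam}, some $c>0$, and some $t\in[0,1]$. In this case $t_0(\Psi)=c$ and $t_1(\Psi)=ct$.}

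\section{\bf Upper Estimates}

Let $t>0$. Taking the adjoint and the inverse of the product \eqref{fam}, we get
$$
\Psi_{[t]}^*=\bar u_0\bv\bw^\tr+t\,\bar u_1\bar\vt\xi^*,\qquad
\Psi_{[t]}^{-1}=\bar u_0\bv\bw^\tr+t^{-1}\bar u_1\bar\vt\xi^*.
$$
Consequently,
\begin{align}
\label{id1}
\Psi_{[t]}^*&=\Psi_{[1/t]}^{-1},\\
\label{id2}
\Psi_{[t]}^*&=t^2\,\Psi_{[t]}^{-1}+(1-t^2)\,\bar u_0\bv\bw^\tr.
\end{align}
Since $\det\Psi_{[t]}=tu_0u_1$, Lemma \ref{arg} gives
\begin{equation}
\label{inv}
\delta\big(\Psi_{[t]}^{-1}\big)=\delta\big(\Psi_{[t]}\big)-\nu,\qquad\text{where}\quad\nu=-\wind(u_0u_1)\ge2.
\end{equation}

\begin{thm}
\label{vba}
Suppose that a rational $2\times2$ matrix function $\Psi$ is very badly approximable and $\deg\pp_-\Psi=k>0$. Then $\deg\pp_+\Psi\le k-1$ if $t_1(\Psi)=0$, and $\deg\pp_+\Psi\le2k-3$ if $t_1(\Psi)\ne0$.
\end{thm}

\Pf We may assume that $\Psi=\Psi_{[t]}$ with $t=t_1(\Psi)$. Since $u_0=\bw^\tr\Psi\bv$, we have $\delta(u_0)\le k$ by \eqref{rules}. Applying \eqref{rules} once more, and then Lemma \ref{arg} to $u_0$, we find
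$$
\delta(\bar u_0\bv\bw^\tr)\le\delta(\bar u_0)=\delta(u_0)+\wind u_0\le k-1.
$$
If $t=0$, then $\Psi^*=\bar u_0\bv\bw^\tr$, and we are done. If $t>0$, then by \eqref{id2} and \eqref{inv},
$$
\deg\pp_+\Psi=\delta(\Psi^*)\le\delta(\Psi^{-1})+\delta(\bar u_0\bv\bw^\tr)\le(k-2)+(k-1),
$$
as required. \bl

\begin{thm}
\label{soa}
Inequality \eqref{main} holds for every rational $2\times2$ matrix function $\Phi$ with $\pp_-\Phi\ne0$. In particular, $\deg\A\Phi\le2\deg\Phi-3$ for every such $\Phi$ of degree at least $2$.
\end{thm}

\Pf Apply Theorem \ref{vba} to $\Psi=\Phi-\A\Phi$, for which $t_1(\Psi)=t_1(\Phi)$ and $0<k=\deg\pp_-\Phi\le\deg\Phi$. The right-hand side of \eqref{red} is at most $-1$ if $t_1(\Phi)=0$, and at most $k-3\le\deg\Phi-3$ otherwise. \bl

This proves the main estimate. We turn to the generic inequality \eqref{gen}. Fix a family \eqref{fam} and put $d(t)=\deg\pp_-\Psi_{[t]}$. Combining \eqref{id1} with \eqref{inv}, we obtain the exact formula
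\begin{equation}
\label{exact}
\deg\pp_+\Psi_{[t]}=d(1/t)-\nu,\qquad t>0.
\end{equation}
Thus the amount $e(t)$ by which \eqref{gen} fails satisfies
\begin{equation}
\label{exc}
e(t):=\deg\pp_+\Psi_{[t]}+2-\deg\pp_-\Psi_{[t]}\le d(1/t)-d(t).
\end{equation}
In particular, \eqref{gen} holds for $t=1$.

\begin{thm}
\label{sum}
For every family \eqref{fam},
$$
\sum_{t\in(0,1]}\max\{e(t),0\}\le\deg\pp_-u_1.
$$
Hence \eqref{gen} fails for at most $\deg\pp_-u_1$ values of $t\in(0,1]$.
\end{thm}

\Pf The integer-valued function $d$ is bounded by \eqref{rules}. Let $D=d(s)$ be its maximum on $(0,\infty)$. Choose linear maps $L$ and $R$ such that $LH_{\Psi_{[s]}}R$ is the identity $I$ on $\C^D$, and put $Z=LH_{u_1\xi\vt^\tr}R$. Then $LH_{\Psi_{[t]}}R=I+(t-s)Z$, and so
$$
e(t)\le D-d(t)\le\dim\Ker\big(I+(t-s)Z\big).
$$
Those kernels that are nontrivial are eigenspaces of $Z$ for distinct nonzero eigenvalues. Their dimensions therefore add up to at most $\rank Z$, and $\rank Z\le\delta(u_1\xi\vt^\tr)\le\delta(u_1)$ by \eqref{rules}. \bl

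It remains to see where the exceptions come from. For $\la\in\dd$, let $o_\la(G)$ be the largest order of a pole at $\la$ among the entries of $G$, a zero being counted as a pole of negative order. The Smith--McMillan form (see \cite{Ka}, \S\,6.5) shows that the McMillan multiplicity of the pole of a $2\times2$ function $G$ at $\la$ is
\begin{equation}
\label{SM}
\deg_\la G=\max\{0,\,o_\la(G),\,o_\la(\det G)\}.
\end{equation}

\begin{thm}
\label{loc}
If \eqref{gen} fails for some $t\in(0,1]$, then the poles of the two summands in \eqref{fam} cancel at some $\la\in\dd$, in the sense that
$$
\deg_\la\Psi_{[t]}<\deg_\la(u_0\bar\bw\bv^*)=\deg_\la(u_1\xi\vt^\tr).
$$
Moreover, this $\la$ is a pole of $u_1$ and a zero of $u_0$, and $1/\bar\la$ is a pole of both $\bv$ and $\bw$.
\end{thm}

In the terminology of \cite{PV}, this shows that \eqref{gen} holds whenever $t$ is nondisturbing for the unit disk.

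\medskip

\Pf By \eqref{exc}, $t\ne1$ and $\deg_\la\Psi_{[t]}<\deg_\la\Psi_{[1/t]}$ for some $\la\in\dd$. Both determinants are nonzero constant multiples of $u_0u_1$, so \eqref{SM} forces
$$
m:=o_\la(\Psi_{[1/t]})>\max\{0,\,o_\la(\Psi_{[t]}),\,o_\la(u_0u_1)\}=\deg_\la\Psi_{[t]}.
$$
The two summands are nonzero constant multiples of $\Psi_{[1/t]}-t^{-2}\Psi_{[t]}$ and $\Psi_{[1/t]}-\Psi_{[t]}$. Each therefore has a pole of order $m$ at $\la$. Their determinants vanish identically, so each has multiplicity $m$ there.

Since $\xi(\la)\ne0$ and $\vt(\la)\ne0$, we get $o_\la(u_1)=m$. Now $o_\la(u_0u_1)<m$ implies that $u_0(\la)=0$. Finally, $\xi^*\Psi_{[t]}=tu_1\vt^\tr$ and $\Psi_{[t]}\bar\vt=tu_1\xi$ have poles of order $m>o_\la(\Psi_{[t]})$ at $\la$. Hence $\xi^*$ and $\bar\vt$ have poles at $\la$, that is, $\bw$ and $\bv$ have poles at $1/\bar\la$. \bl

\section{\bf Counterexamples}

One family shows that both the bound $2k-3$ and Theorem \ref{sum} are sharp. We take the construction of \cite{PV}, \S\,4, with two of its three Blaschke products chosen to be powers of $z$. Then there is no interpolation problem to solve.

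Let $N\ge1$ and let $\tau_1,\dots,\tau_N\in(0,1)$, repetitions being allowed. Denote by $\vk(t)$ the number of indices $j$ with $\tau_j=t$. Fix $a>0$ such that $a^2\tau_j>1$ for all $j$. Let $B$ be the Blaschke product with simple zeros at the $N$ distinct points
$$
\la_j=(a^2\tau_j)^{-1/(2N)}e^{2\pi ij/N},\qquad1\le j\le N.
$$

\begin{thm}
\label{ex}
Define $\Psi_{[t]}$ by \eqref{fam} with
$$
u_0=\frac{B}{z^{N+1}},\qquad u_1=-\frac{z^{N-1}}{B},\qquad
\bv=\bw=\frac1{\sqrt{1+a^2}}\begin{pmatrix}B\\a\end{pmatrix}.
$$
Then $\deg\pp_-u_1=N$, and for every $t\in(0,1]$ the function $\Psi_{[t]}$ is very badly approximable and
$$
\deg\pp_-\Psi_{[t]}=2N+1-\vk(t),\qquad\deg\pp_+\Psi_{[t]}=2N-1.
$$
\end{thm}

\Pf We have $\wind u_0=\wind u_1=-1$, so the data satisfy the conditions of \S\,2.2, and $\nu=2$. The poles of $u_1$ in $\dd$ are $\la_1,\dots,\la_N$. Multiplying out \eqref{fam} gives, for all $t>0$,
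$$
\Psi_{[t]}=\begin{pmatrix}1\\aB\end{pmatrix}f_t\begin{pmatrix}1&aB\end{pmatrix}
+tz^{N-1}\begin{pmatrix}0&a\\a&(a^2-1)B\end{pmatrix},
$$
where
$$
f_t=\frac{1-ta^2z^{2N}}{(1+a^2)z^{N+1}B}.
$$
The second summand is analytic, so $d(t)\le\delta(f_t)$ by \eqref{rules}. Since $f_t$ is the upper left entry of $\Psi_{[t]}$, we also have $\delta(f_t)\le d(t)$.

The numerator of $f_t$ equals $1$ at the origin and $1-t/\tau_j$ at $\la_j$. Hence the poles of $f_t$ in $\dd$ are a pole of order $N+1$ at the origin and a simple pole at each $\la_j$ with $\tau_j\ne t$. Thus $d(t)=2N+1-\vk(t)$ for all $t>0$. If $t\le1$, then $\vk(1/t)=0$, and \eqref{exact} yields $\deg\pp_+\Psi_{[t]}=2N-1$. \bl

\begin{cor}
For each $k\ge2$ there is a rational $2\times2$ matrix function $\Phi$ with $\deg\Phi=k$ and $\deg\A\Phi=2k-3$.
\end{cor}

\Pf Take $N=k-1$, $\tau_1=\dots=\tau_N=1/2$, and $\Phi=\pp_-\Psi_{[1/2]}$. Then $\deg\Phi=N+1=k$, and $\A\Phi=-\pp_+\Psi_{[1/2]}$ has degree $2N-1=2k-3$. \bl

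{\bf Remark.} In Theorem \ref{ex} we have $e(t)=\vk(t)$ on $(0,1]$ and $\sum_t\vk(t)=\deg\pp_-u_1$. So every nonzero, finitely supported function from $(0,1)$ to the nonnegative integers occurs as $e$, with equality in Theorem \ref{sum}. If the $\tau_j$ are distinct, then \eqref{gen} fails for exactly $\deg\pp_-u_1$ values of $t\in(0,1]$.

\begin{thebibliography}{LHG}

\bibitem[GK]{GK} I.C. Gohberg and M.G. Krein, {\it Systems of integral equations on a half line with kernels depending on the difference of arguments}, Amer. Math. Soc. Transl. (2) {\bf14} (1960), 217--287.

\bibitem[Ka]{Ka} T. Kailath, {\it Linear Systems}, Prentice-Hall, Englewood Cliffs, 1980.

\bibitem[KJH]{KJH} J. Kiskiras, I.M. Jaimoukha, and G.D. Halikias, {\it An explicit state-space solution to the one-block super-optimal distance problem}, Math. Control Signals Systems {\bf25} (2013), 167--196.

\bibitem[LA]{LA} D.J.N. Limebeer and B.D.O. Anderson, {\it An interpolation theory approach to $H^\infty$ controller degree bounds}, Linear Algebra Appl. {\bf98} (1988), 347--386.

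\bibitem[LHG]{LHG} D.J.N. Limebeer, G.D. Halikias, and K. Glover, {\it State-space algorithm for the computation of superoptimal matrix interpolating functions}, Internat. J. Control {\bf50} (1989), 2431--2466.

\bibitem[Pe]{Pe} V.V. Peller, {\it Hankel Operators and Their Applications}, Springer-Verlag, New York, 2003.

\bibitem[PV]{PV} V.V. Peller and V.I. Vasyunin, {\it Analytic approximation of rational matrix functions}, arXiv:math/0607711 (2006).

\bibitem[PY]{PY} V.V. Peller and N.J. Young, {\it Superoptimal analytic approximations of matrix functions}, J. Funct. Anal. {\bf120} (1994), 300--343.

\bibitem[Y]{Y} N.J. Young, {\it The Nevanlinna--Pick problem for matrix-valued functions}, J. Operator Theory {\bf15} (1986), 239--265.

\end{thebibliography}

\end{document}
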